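# Sharp rate–distortion bounds for LDGM codes and local decoders

Claude

*Autonomous unpublished manuscript*

**Abstract.** We determine how far sparse codes stay from the rate–distortion function of a binary symmetric source. Using Harper's isoperimetric theorem, we prove an explicit lower bound on the rate of every low-density generator matrix (LDGM) code, at every blocklength. The resulting excess rate is exponentially larger, as a function of the degree, than in the bounds of Dimakis–Wainwright–Ramchandran and Kudekar–Urbanke. Random LDGM codes attain this excess up to a relative error that is exponentially small in the degree. The same asymptotic formula, including its leading constant, gives the optimum over all nonlinear decoders that make $d$ adaptive queries per source bit.

## 1. Setting and previous results

A *code* is a map $F:\{0,1\}^m\to\{0,1\}^n$. Its rate is $R=m/n$. Its distortion under optimal encoding is
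$$\Delta(F)=\tfrac1n\,\mathbb E\min_z|S+F(z)|,$$
where $S$ is uniform on $\{0,1\}^n$, addition is modulo 2, and $|\cdot|$ is Hamming weight.

For a linear code $F(z)=Gz$, the columns of $G$ are *generators* and the rows are *checks*. We write $L=(L_k)$ for the distribution of generator degrees and $\ell$ for its mean. A *$d$-query code* is any code, linear or not, in which each output bit is computed from $z$ by a decision tree of depth at most $d$.

Throughout, $\log$ is base 2 and $h$ is the binary entropy. Fix $D\in(0,\frac12)$, and let $r=1-h(D)$ be Shannon's limit. For $p\in(0,\frac12)$ put
$$q=1-p,\qquad \lambda=p/q,\qquad B=2\sqrt{pq},$$
$$P_k=\Pr[\mathrm{Bin}(k,p)>k/2]+\tfrac12\Pr[\mathrm{Bin}(k,p)=k/2].$$
Unless stated otherwise, $p=D$.

**Lower bounds.** Dimakis, Wainwright and Ramchandran [1, Theorem 1] bounded the excess rate $R-r$ from below by an average overlap of Hamming balls. They estimated this overlap for two random ensembles. For the check-regular ensemble, where $L$ is Poisson, they obtained an excess of order $e^{-(1-D)\ell}$.

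The strongest previous bounds known to me are those of Kudekar and Urbanke [2], which hold for individual codes. Apart from a time-sharing segment at low rates, they take the form
$$R\Big(1-\sum_kL_k\log(1+\lambda^k)\Big)\ \ge\ 1+D\log p+(1-D)\log q, \tag{1}$$
optimized over $p$. The same paper conjectures a stronger bound, discussed in Section 2.

**Upper bounds.** Martinian and Wainwright [3] gave second-moment upper bounds for the check-regular ensemble. Non-rigorous cavity-method predictions appear in [4, 5].

**Local decoding.** For general locally decodable source codes [6], the number of queries needed for excess rate $\epsilon$ was known up to a constant factor: it is $\Theta(\log(1/\epsilon))$ [7, 8].

**Coset weights.** Iceland and Samorodnitsky [9] and Shangguan and Yang [10] bounded the distribution of coset weights for spaces spanned by sparse vectors. The latter obtained a sharp bound for generators of weight at most 3.

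## 2. New results

Let $\mu$ denote the product Bernoulli($p$) measure on a cube of any dimension. For nonempty $\mathcal C\subseteq\{0,1\}^n$ define
$$W(\mathcal C)=\sum_y\max_{x\in\mathcal C}\mu(y+x),$$
and let $W(F)$ be its value on the image of $F$. Also put
$$\varepsilon_L=\sum_kL_k\log\frac1{1-P_k}.$$

**Theorem 1 (every linear code).** Suppose the columns of $G$ have weights at most $k_1,\dots,k_m$, and let $L$ be the empirical distribution of these numbers. For every $p\in(0,\frac12)$,
$$W(G)\le\prod_{j=1}^m2(1-P_{k_j}). \tag{2}$$
Equality holds when the columns have disjoint supports of sizes $k_j$. If $\Delta(G)\le D$, then
$$R(1-\varepsilon_L)\ge1+D\log p+(1-D)\log q. \tag{3}$$
In particular, taking $p=D$ gives $R(1-\varepsilon_L)\ge r$.

For the matching upper bound we use the configuration model. Generator $j$ has $k_j$ sockets and check $i$ has $d_i$ sockets. The two sets of sockets are matched uniformly at random, and $G_{ij}$ is the number of edges between $i$ and $j$ modulo 2.

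**Theorem 2 (random codes attain the bound).** For every $D\in(0,\frac12)$ and $K\ge2$ there are $c_*>0$ and $\ell_0$ with the following property. Let $L$ have mean $\ell\ge\ell_0$ and satisfy
$$\sum_kk^2L_k\le K\ell^2,\qquad\sum_{k\notin[\ell/K,\,K\ell]}L_k\le e^{-\ell/K}\varepsilon_L. \tag{4}$$
Let $0<R\le1$ satisfy
$$R\big(1-(1+e^{-c_*\ell})\varepsilon_L\big)\ge r. \tag{5}$$
Let $n\to\infty$ with $m/n\to R$. Suppose that the empirical distribution of the $k_j$ converges to $L$ together with its first two moments, and that all $d_i$ lie in $\{d,d+2\}$ for a fixed integer $d$. Then $\Delta(G)\le D+o(1)$ with probability tending to 1.

Let $\bar P$ be the piecewise linear function that equals $P_k$ at the nodes $k=0,1,3,5,\dots$. Let $R_{\rm lin}(D,d)$ be the infimum of the rates of linear codes with distortion at most $D$ and at most $dn$ ones in $G$. Let $R_{\rm loc}(D,d)$ be the corresponding infimum over all $d$-query codes.

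**Theorem 3 (the optimal trade-off).** There is $c=c(D)>0$ such that, as the integer $d$ tends to infinity, both $R_{\rm lin}(D,d)$ and $R_{\rm loc}(D,d)$ equal
$$r+\big(1+O(e^{-cd})\big)\,r\,(\log e)\,\bar P(d/r).$$

By (7) below, the optimal excess is $\Theta(d^{-1/2}B^{d/r})$. The least number of queries that achieves excess $\epsilon$ is therefore
$$\frac r{\ln(1/B)}\Big(\ln\frac1\epsilon-\frac12\ln\ln\frac1\epsilon\Big)+O(1).$$

Theorems 2 and 3 concern large degrees and optimal encoding. They do not give the exact optimum at a fixed small degree, or an efficient encoder.

### Comparison with earlier work

**The bound (1).** The number $P_k$ is the average posterior error probability of the length-$k$ repetition code. The least possible value of that posterior error is $\lambda^k/(1+\lambda^k)$. Hence $\log\frac1{1-P_k}\ge\log(1+\lambda^k)$, strictly for $k\ge2$, and (3) improves (1) at every $p$. For example, at $R=\frac12$ with generators of weight 2, [2] gives $D\ge0.115$. Letting $p\to\frac12$ in (3) gives the exact value $\frac14$.

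**The two ensembles of [1].** Condition (4) is immediate for regular degrees. For Poisson degrees, (7) gives $\varepsilon_L=\Theta(\ell^{-1/2}e^{-(1-B)\ell})$, and Poisson tail bounds give (4) for large $K=K(D)$. Conditioned on its generator degrees, the check-regular ensemble is a configuration model. Theorems 1 and 2 thus determine the excess of both ensembles as $(1+O(e^{-c\ell}))\,r\varepsilon_L$.

| Generator degrees | Lower bound from [2] | True order of the excess |
|---|---|---|
| Regular | $\lambda^\ell$ | $\ell^{-1/2}B^\ell$ |
| Poisson | $e^{-(1-\lambda)\ell}$ | $\ell^{-1/2}e^{-(1-B)\ell}$ |

We always have $B>\sqrt\lambda$. At $D=0.11$, for example, $\lambda\approx0.124$ and $B\approx0.626$.

**The conjecture of Kudekar and Urbanke.** For generators of weight $k$, they conjectured that $R(1-\mathcal E_k)\ge r$. Here $\mathcal E_k$ is the conditional entropy of a uniform bit given $k$ independent copies of it, each flipped with probability $D$. Since $h(x)\ge2x$ on $[0,\frac12]$, we have $\mathcal E_k\ge2P_k$. On the other hand, $\varepsilon_L\sim(\log e)P_k$ and $\log e<2$. So Theorem 2 disproves the conjecture for every fixed $D$ and all large $k$. Multiple edges are no obstacle, because a bounded-degree configuration model is simple with probability bounded away from zero.

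**Coset weights.** Let $\mathcal C$ be spanned by vectors of weight at most $w$ whose supports cover all coordinates, so that $\dim\mathcal C\ge n/w$. Applying (2) to a basis chosen from these vectors gives
$$\sum_{\text{cosets }A}\lambda^{\min_{x\in A}|x|}=\frac{W(\mathcal C)}{q^n|\mathcal C|}\le(1+\lambda)^n(1-P_w)^{\dim\mathcal C}\le\Big(\frac12\sum_{t=0}^w\binom wt\lambda^{\min(t,w-t)}\Big)^{n/w}.$$
This is sharp whenever $w$ divides $n$. Shangguan and Yang [10] proved the final bound for $w=3$, and weaker bounds for $w\ge4$.

## 3. Preliminaries and proof of Theorem 1

If a uniform $z$ is sent as $F(z)$ over a binary symmetric channel with crossover probability $p$, then $2^{-m}W(F)$ is the optimal probability of recovering $z$. The quantity $W$ is multiplicative under direct sums. Jensen's inequality gives
$$W(F)=(2q)^n\,\mathbb E\,\lambda^{\min_z|S+F(z)|}\ge(2q)^n\lambda^{n\Delta(F)}. \tag{6}$$

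Conditioning on the last one or two trials shows that, for $t\ge1$,
$$P_{2t}=P_{2t-1},\qquad P_{2t-1}-P_{2t+1}=\frac{q-p}2\binom{2t}t(pq)^t.$$
Also $P_0-P_1=(q-p)/2$. These differences decrease. Hence $\bar P$ is convex and decreasing, and $\bar P(k)\le P_k$ for every integer $k\ge0$. Chernoff's bound and Stirling's formula give
$$P_k\le B^k,\qquad P_k=\Theta\big(B^k/\sqrt{k+1}\big),\qquad\bar P(x)=\Theta\big(B^x/\sqrt{x+1}\big). \tag{7}$$
Values at consecutive nodes have bounded ratio, so $\ln\bar P$ is Lipschitz.

We use two classical results.

- **Harris's inequality** [11]. Under a product measure on a cube, an increasing function and a decreasing function are non-positively correlated.
- **Harper's theorem** [12]. Order $\{0,1\}^k$ by weight. Within each weight, put $x$ before $y$ if $x$ has a 1 at the first coordinate where they differ. Initial segments of this order minimize the size of the closed neighbourhood among sets of a given size. The closed neighbourhood of an initial segment is again an initial segment.

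For $k\ge1$, the first half of this order is
$$H_k=\{x:|x|<k/2\}\cup\{x:|x|=k/2,\ x_1=1\}.$$
It is a down-set, it contains exactly one point of each complementary pair, and $\mu(H_k)=1-P_k$.

**Lemma 4.** Let $k\ge1$, and let $f:\{0,1\}^k\to(0,\infty)$ satisfy $f(y)\ge\lambda f(x)$ for all adjacent $x,y$. Then every set $A$ of size $2^{k-1}$ satisfies
$$\sum_{x\in A}f(x)\le(1-P_k)\sum_xf(x).$$

*Proof.* Let $f^*$ be the nonincreasing rearrangement of $f$ along Harper's order. We first show that $f^*$ also satisfies the hypothesis.

Fix $x$, and let $I$ be the initial segment ending at $x$. There is a set of $|I|$ points on which $f\ge f^*(x)$. On its closed neighbourhood, $f\ge\lambda f^*(x)$. By Harper's theorem, that neighbourhood is at least as large as the closed neighbourhood of $I$, which is an initial segment. Hence $f^*\ge\lambda f^*(x)$ on the closed neighbourhood of $I$, and in particular at every neighbour of $x$.

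It follows that $g(x)=\lambda^{-|x|}f^*(x)$ is coordinatewise increasing. Harris's inequality now gives
$$\frac{\sum_Af}{\sum f}\le\frac{\sum_{H_k}f^*}{\sum f^*}=\frac{\mathbb E_\mu[g\mathbf 1_{H_k}]}{\mathbb E_\mu g}\le\mu(H_k).\qquad\square$$

**Proof of Theorem 1.** We add generators one at a time, as is also done in [10]. Let $\mathcal C$ be any nonempty set, let $g$ have weight $k\ge1$, and put $f(y)=\max_{x\in\mathcal C}\mu(y+x)$. Then
$$W\big(\mathcal C\cup(\mathcal C+g)\big)=\sum_y\max\{f(y),f(y+g)\}.$$
Fix the coordinates outside the support of $g$. On the resulting $k$-cube, $f$ satisfies the hypothesis of Lemma 4. The sum of the maxima over this cube is twice the sum of $f$ over a set of size $2^{k-1}$. Summing over all these cubes gives
$$W\big(\mathcal C\cup(\mathcal C+g)\big)\le2(1-P_k)\,W(\mathcal C).$$
This also holds for $k=0$, since $P_0=\frac12$.

Now $W(\{0\})=1$ and $P_k$ is nonincreasing, so (2) follows by induction. A repetition code of length $k$ has $W=2(1-P_k)$, which gives the equality case. Combining (2) with (6) gives (3). $\square$

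## 4. Proof of Theorem 2

We combine the second moment method with concentration, as in [3]. We count only codewords that no single generator can improve, and we weight them so that the noise keeps its original one-bit marginals. Counting local optima and using balancing weights are ideas from random satisfiability [13, 14].

Take $p=D$ and write $\varepsilon=\varepsilon_L$. Positive constants $c,C$ depend only on $D$ and $K$ and may change between occurrences. The number $\ell$ is large and fixed, while $n\to\infty$. We write $X\lesssim X'$ for $X\le e^{o(n)}X'$, uniformly in all summation variables. Let $N=\sum k_j=\sum d_i$ be the number of edges. Since $r\le R\le1$, we have $m=\Theta(n)$ and $d=\Theta(\ell)$.

We use the following standard consequence of the method of types. Relative entropy and mutual information are in nats.

**(T)** Over an alphabet of size at most 4, the uniform law on strings of length $t$ and type $\omega$ is pointwise at most $(t+1)^4e^{t\,\mathrm{KL}(\omega\|\omega')}(\omega')^{\otimes t}$. In particular, it is at most $(t+1)^4\omega^{\otimes t}$.

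### 4.1 The weights

Call a degree $k$, or a generator of that degree, *ordinary* if $\ell/K\le k\le K\ell$. For other degrees put $\phi_k\equiv1$.

For ordinary $k$, consider the orthonormal functions $\chi_0=1$ and $\chi_a=(x_a-p)/\sqrt{pq}$ for $1\le a\le k$. Put $\Gamma_{ab}=\mathbb E_\mu[\mathbf 1_{H_k^c}\chi_a\chi_b]$. Then $\Gamma_{00}=P_k$, and the operator norm of $\Gamma$ is at most $CkP_k$. Define
$$v=(\mathrm{Id}-\Gamma)^{-1}e_0,\qquad\phi_k=\mathbf 1_{H_k}\sum_{a=0}^kv_a\chi_a.$$
The Neumann series gives $v=e_0+\Gamma e_0+O(k^2P_k^2)$. Hence there is $\tau=e^{-c\ell}$ such that $|\phi_k-1|\le\tau$ on $H_k$ for all ordinary $k$.

By construction, $\mathbb E_\mu[\phi_k\chi_a]=\mathbf 1_{a=0}$. So $\phi_k\mu$ is a probability measure whose one-bit marginals are all Bernoulli($p$). Moreover $\mathbb E_\mu\phi_k^2=v_0=1+P_k+O(k^2P_k^2)$. Therefore
$$\Pi:=\prod_j\mathbb E_\mu\phi_{k_j}^2\ \lesssim\ 2^{(1+e^{-c\ell})\varepsilon m}. \tag{8}$$

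For $u\in\{0,1\}^n$, let $u_{[j]}$ list the values of $u$ at the checks matched to the sockets of generator $j$. Put $\Phi(u)=\prod_j\phi_{k_j}(u_{[j]})$.

Let $\mathcal T$ consist of the words that have exactly $\lfloor pn_t\rfloor$ ones among the $n_t$ checks of degree $t$, for each $t\in\{d,d+2\}$. All words of $\mathcal T$ have the same weight, which is at most $pn$. The uniform law on $\mathcal T$ is pointwise $\lesssim\mu$. Define
$$X=\sum_z\mathbf 1\{S+Gz\in\mathcal T\}\,\Phi(S+Gz),\qquad\Lambda=2^{m-n}|\mathcal T|=2^{n(R-r)+o(n)}.$$

### 4.2 The first moment

For $u\in\mathcal T$, the labels received by the generator sockets form a uniform string of a fixed weight $t_0=pN+O(d)$. Put $\rho=\bigotimes_j(\phi_{k_j}\mu)$. Then
$$\mathbb E\,\Phi(u)=\frac{\rho(\text{weight}=t_0)}{\mu(\text{weight}=t_0)}\ge\rho(\text{weight}=t_0).$$

Set aside $\lceil n^{2/3}\rceil$ generators of one ordinary degree $k$ with $L_k>0$. Under $\rho$, Chebyshev's inequality shows that the total weight of the others is within $n^{0.6}$ of its mean with probability tending to 1. Each reserved generator takes each integer weight in $[pk-2,pk+2]$ with a fixed positive probability. The reserved generators can therefore bring the total to exactly $t_0$ with probability $e^{-o(n)}$. Hence
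$$\mathbb EX\gtrsim\Lambda. \tag{9}$$

### 4.3 The second moment

Let $u$ be uniform on $\mathcal T$ and independent of the matching. Then
$$\mathbb EX^2=\Lambda\sum_zM(z),\qquad M(z)=\mathbb E\big[\Phi(u)\Phi(u+Gz)\mathbf 1\{u+Gz\in\mathcal T\}\big].$$
We will prove that
$$\sum_zM(z)\lesssim\Lambda. \tag{10}$$

Call generator $j$ and its sockets *active* if $z_j=1$. Put $s=\sum k_jz_j$ and $\alpha=s/N$.

For a fixed word $x$, the event $u+x\in\mathcal T$ requires $u$ to have ones on exactly half of the support of $x$. Also $\Phi\le e^{\tau m}$. Hence
$$\Pr_u[u+x\in\mathcal T]\lesssim B^{|x|},\qquad M(z)\lesssim e^{2\tau m}\,\mathbb EB^{|Gz|}. \tag{11}$$

Suppose $\alpha\le\frac12$, and expose the partners of the active sockets one at a time. Let $Y$ count the steps that hit a check already hit. Each step does so with conditional probability at most $s(d+1)/(N-s)\le4d\alpha$. At most $2Y$ active sockets share their check with another active socket, so $|Gz|\ge s-2Y$. Thus, for $0<\kappa\le1$,
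$$\mathbb E\big[B^{|Gz|}\kappa^{-2Y}\big]\le B^s\exp\Big(\frac{4d\alpha s}{B^2\kappa^2}\Big). \tag{12}$$

Put $\gamma=\frac{B^2}{12}\ln(1/B)$ and $\kappa=e^{-c_1\ell}$. The small constants $c_1,\alpha_0>0$ depend only on $D$ and $K$. They are chosen in Cases 2 and 3 respectively.

**Case 1: $\alpha\le\kappa^3$.** Let $a(z)$ be the number of active ordinary generators. Suppose that one of them, $j$, has no socket sharing a check with another active socket. Then $u_{[j]}$ and $(u+Gz)_{[j]}$ are complementary, so $\Phi(u)\Phi(u+Gz)=0$. A nonzero contribution therefore requires $2Y\ge a(z)$.

The inequality $2xy\le x^2+y^2$ and the involution $u\mapsto u+Gz$ now give
$$M(z)\le\mathbb E\big[\Phi(u)^2\,\mathbf 1\{u+Gz\in\mathcal T,\ 2Y\ge a(z)\}\big].$$

Condition on $u$ and on the partners of the active sockets. This determines the indicator. The labels on the inactive sockets form a uniform string of some density $p'$ with $|p'-p|\le(s+O(d))/(N-s)$. Hence $(N-s)\,\mathrm{KL}(p'\|p)\le C\alpha s+o(n)$. We have $\phi_k^2\le4$ and $\mathbb E_\mu\phi_k^2\ge1$. By (T), the conditional expectation of $\Phi(u)^2$ is therefore $\lesssim4^{|z|}e^{C\alpha s}\Pi$.

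Apply the first part of (11), then (12) with $\mathbf 1\{2Y\ge a(z)\}\le\kappa^{a(z)-2Y}$. This gives
$$M(z)\lesssim\Pi\;4^{|z|}\kappa^{a(z)}\big(Be^{Cd\kappa}\big)^s.$$
The sum of the right side over all $z$ factorizes over the generators. By (7), an ordinary generator of degree $k$ contributes a factor at most $1+C\kappa\sqrt\ell\,P_k$. Any other generator contributes at most 5. By (4), (8) and (5), the total for this case is
$$\lesssim\Pi\exp\big(C\varepsilon m(\kappa\sqrt\ell+e^{-\ell/K})\big)\lesssim2^{(1+e^{-c_*\ell})\varepsilon m}\lesssim\Lambda,$$
provided $c_*$ is small enough.

**Case 2: $\kappa^3<\alpha\le\gamma/d$.** Use (11), and use (12) with 1 in place of $\kappa$. Then
$$M(z)\lesssim e^{2\tau m}B^{2s/3}\le e^{2\tau m}B^{\kappa^3N/3}B^{s/3}.$$
By (4),
$$e^{2\tau m}\sum_zB^{s/3}=e^{2\tau m}\prod_j(1+B^{k_j/3})\lesssim\exp(e^{-c\ell}m),$$
where $c$ does not depend on $c_1$. Choose $c_1<c/3$. The total for this case is then $\lesssim1\lesssim\Lambda$.

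**Case 3: $\gamma/d<\alpha\le\alpha_0$.** Apply (T) to the $z$-labels received by the check sockets. This gives
$$\mathbb EB^{|Gz|}\lesssim\prod_i\Big(1-(1-B)\frac{1-(1-2\alpha)^{d_i}}2\Big)\le e^{-c_2n}, \tag{13}$$
where $c_2=(1-B)(1-e^{-2\gamma})/2$.

If $\alpha\le\alpha_0$, at most $2K\alpha_0m$ ordinary generators are active. By (4), the number of such $z$ is $\lesssim2^{m(h(2K\alpha_0)+e^{-\ell/K})}$. Choose $\alpha_0<1/(4K)$ so that this is at most $e^{c_2n/2}$ for large $\ell$. By (11), the total for this case is $\lesssim1$.

**Case 4: $\alpha\ge1-\alpha_0$.** If $d$ is even, then $G\mathbf 1=0$ and $M(z)=M(z+\mathbf 1)$, so Cases 1–3 apply. If $d$ is odd, then $(1-2\alpha)^{d_i}\le0$. So (13) still holds, and the counting argument of Case 3 applies to $z+\mathbf 1$.

**Case 5: $\alpha_0<\alpha<1-\alpha_0$.** Let $u,u'$ be independent and uniform on $\mathcal T$. Then $M(z)=|\mathcal T|\,\mathbb E_{u,u'}\Psi$, where
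$$\Psi=\mathbb E_{\rm matching}\big[\Phi(u)\Phi(u')\mathbf 1\{Gz=u+u'\}\big].$$

Fix $u,u',z$. Label the sockets of check $i$ by $V_i=(u_i,u_i')$, and let $\nu$ be the empirical law of these $N$ labels. Label the sockets of generator $j$ by $z_j$. A matching determines the joint law $\pi$ of the two labels $(V,Z)$ on a uniform edge. There are polynomially many possible $\pi$. Each has probability $\lesssim e^{-NI}$, where $I=I_\pi(V;Z)$.

Given $\pi$, consider the string of labels received by the check sockets and the string received by the generator sockets. Every pair of strings compatible with $\pi$ arises from the same number of matchings. So the two strings are independent, and each is uniform subject to $\pi$. Applying (T) within each label class gives
$$\Psi\lesssim2^{-n}\max_\pi\ e^{-NI}\prod_i\big(1+|b(V_i)|^d\big)\prod_jQ_{k_j}(\pi_{V\mid Z=z_j}). \tag{14}$$
Here $b(V)=\mathbb E_\pi[(-1)^Z\mid V]$, and $Q_k(\omega)$ is the mean of $\phi_k(x)\phi_k(x')$ when the pairs $(x_a,x_a')$ are independent with law $\omega$.

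*The check product.* Put $\beta=1-2\alpha$, so that $|\beta|\le1-2\alpha_0$. For large $d$ and all $|b|\le1$,
$$|b|^d\le\tfrac d4(b-\beta)^2+2(1-\alpha_0)^{d-2}\beta^2.$$
Indeed, if $|b|\ge1-\alpha_0$, the first term on the right is at least 1. Otherwise use $b^2\le2(b-\beta)^2+2\beta^2$.

Pinsker's inequality gives $NI\ge\frac d2\sum_i(b(V_i)-\beta)^2$. The check product is therefore at most
$$\exp\big(NI/2+e^{-c\ell}n\beta^2\big). \tag{15}$$

*The generator product.* Let $\nu_0$ be the law of two independent Bernoulli($p$) bits. Put $g=\omega/\nu_0-1$ and $\sigma^2=\mathbb E_{\nu_0}g^2$. We claim that
$$Q_k(\omega)\le1+\sqrt{3\tau}\,k\sigma^2.$$

If $k\sigma^2>1$, this follows from $Q_k\le(1+\tau)^2$. Suppose $k\sigma^2\le1$. In $L^2(\nu_0^{\otimes k})$, the number $Q_k(\omega)-1$ is the inner product of $\phi_k(x)\phi_k(x')-1$ with $\prod_a(1+g(x_a,x_a'))$. The first function has norm at most $\sqrt{3\tau}$. By the marginal property of $\phi_k\mu$, it is orthogonal to every function of a single pair $(x_a,x_a')$. In the expansion of the second function, the terms involving at least two pairs have total squared norm
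$$(1+\sigma^2)^k-1-k\sigma^2\le(k\sigma^2)^2.$$
Cauchy–Schwarz proves the claim.

We have $\sigma^2\le C\|\omega-\nu\|^2+C\|\nu-\nu_0\|^2$ in the Euclidean norm. Pinsker's inequality gives $\mathbb E_Z\|\pi_{V\mid Z}-\nu\|^2\le2I$. So the generator product is at most
$$\exp\big(C\sqrt\tau\,N(I+\|\nu-\nu_0\|^2)\big)\le\exp\big(NI/2+e^{-c\ell}n\|\nu-\nu_0\|^2\big). \tag{16}$$

Substituting (15) and (16) into (14) cancels $I$. The total for this case is thus
$$\lesssim\Lambda\cdot\mathbb E_z\exp(e^{-c\ell}n\beta^2)\cdot\mathbb E_{u,u'}\exp(e^{-c\ell}n\|\nu-\nu_0\|^2),$$
where $z$ is now uniform on $\{0,1\}^m$. At a cost of $e^{o(n)}$, we may take $u,u'$ independent with law $\mu$.

Both $\sum k_j^2/N^2$ and $\sum d_i^2/N^2$ are at most $C/n$. By Hoeffding's inequality, each of $|\beta|$ and $\|\nu-\nu_0\|$ exceeds $t$ with probability at most $8e^{-cnt^2}$. Both expectations are therefore bounded for large $\ell$. This completes the proof of (10).

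### 4.4 Concentration

By (9), (10) and Cauchy–Schwarz, $\Pr[X>0]\ge e^{-o(n)}$. If $X>0$, then $\min_z|S+Gz|\le Dn$.

This minimum changes by at most 1 when one source bit changes. It changes by at most 2 when two edges are switched, since only two rows of $G$ are affected. Expose the edges and then the source bits. Azuma's inequality [11] shows that, for each fixed $t>0$, a deviation of $tn$ from the mean has exponentially small probability. The mean is therefore at most $Dn+o(n)$. The same concentration argument, applied to $n\Delta(G)$, proves Theorem 2. $\square$

## 5. Nonlinear and adaptive decoders

**Proposition 5.** Fix $p\in(0,\frac12)$. There is $c>0$ such that, whenever $\ell=d/R$ is large enough and $R\le1$, every $d$-query code of rate $R$ satisfies
$$2^{-m}W(F)\le\exp\big(-(1-e^{-c\ell})\,m\bar P(\ell)\big).$$

The proof distinguishes two kinds of message. If flipping different bits has substantially different effects, the corresponding decoding errors are nearly independent. Otherwise, a random restriction exposes many unusually close pairs of codewords.

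*Proof.* Constants here depend only on $p$. Note that $d\le\ell$. It suffices to prove the bound with a prefactor depending only on $p$ and $\ell$, since taking direct sums of many copies of $F$ then removes the prefactor. We may assume that no tree queries a variable twice on one path.

Let $Z$ be uniform and let $U\sim\mu$. Decode $F(Z)+U$ to a message whose codeword is nearest. Break ties by choosing the message $z$ for which $z+\xi$ is lexicographically least, where $\xi$ is uniform and independent. The probability of success is $2^{-m}W(F)$.

For a message $z$, let $N_j$ be the set of outputs whose tree queries $j$ on input $z$. Let $A_j\subseteq N_j$ be the support of $F(z)+F(z+e_j)$. Each output lies in at most $d$ of the sets $N_j$, so $\sum_j|N_j|\le\ell m$.

Call $j$ *light* if $|N_j|\le2\ell$. Call two distinct light indices $i,j$ *twins* if $|A_i\triangle A_j|\le\ell/2$. Put $\eta=B^{\ell/20}$, and call $z$ *degenerate* if it has at least $\eta m$ disjoint pairs of twins.

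**Nondegenerate messages.** Condition on $Z=z$, where $z$ is nondegenerate. Delete the indices in a maximal family of disjoint twin pairs, and then delete the indices that are not light. The remaining set $\mathcal I$ contains no twins.

For $j\in\mathcal I$, let $E_j$ be the event that the decoder prefers $z+e_j$ to $z$. It occurs if $U$ has more than $|A_j|/2$ ones on $A_j$, or if it has exactly that many and $z_j+\xi_j=1$. So $E_j$ is increasing in the independent bits $(U,z+\xi)$. Its probability is $p_j=P_{|A_j|}\ge P_{|N_j|}$.

The convexity of $\bar P$, the estimates (7) and the Lipschitz property of $\ln\bar P$ give
$$\Sigma:=\sum_{j\in\mathcal I}p_j\ge(1-2\eta)m\bar P\Big(\frac\ell{1-2\eta}\Big)-mB^{2\ell}\ge(1-e^{-c\ell})m\bar P(\ell).$$

Put $X_t=\lambda^{1/2-U_t}$. Then $\mathbb EX_t=B$, and $\theta:=\mathbb E\sqrt{X_t}/\sqrt B$ is less than 1. On $E_j$ we have $\prod_{t\in A_j}X_t\ge1$. For distinct $i,j\in\mathcal I$, it follows that
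$$\Pr(E_i\cap E_j)\le\mathbb E\prod_{t\in A_i}\sqrt{X_t}\prod_{t\in A_j}\sqrt{X_t}=B^{(|A_i|+|A_j|)/2}\,\theta^{|A_i\triangle A_j|}\le C\sqrt\ell\,\theta^{\ell/2}(p_i+p_j).$$
Write $i\sim j$ if $i\ne j$ and $A_i$ meets $A_j$. Each $j\in\mathcal I$ has at most $2\ell d$ such neighbours. Hence the sum of $\Pr(E_i\cap E_j)$ over pairs $i\sim j$ in $\mathcal I$ is at most $e^{-c\ell}\Sigma$.

We now follow the Boppana–Spencer proof of Janson's inequality [11]. All indices below lie in $\mathcal I$. For fixed $j$, let $O_0$ be the event that no $E_i$ with $i<j$ and $i\not\sim j$ occurs. Let $O_1$ be the corresponding event for $i\sim j$. The event $O_0$ is decreasing and independent of $E_j$. By Harris's inequality,
$$\Pr(E_j\mid O_0\cap O_1)\ge\Pr(E_j\cap O_1\mid O_0)\ge p_j-\sum_{i<j,\ i\sim j}\Pr(E_i\cap E_j).$$
Success requires that no $E_j$ occurs. Multiplying the complementary conditional probabilities gives
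$$\Pr(\text{success}\mid Z=z)\le\exp\big(-(1-e^{-c\ell})m\bar P(\ell)\big). \tag{17}$$

**Degenerate messages.** Let $J$ contain each index with probability $\delta=\eta^2$, independently of the other indices and of everything else. Restrict all trees by fixing the variables outside $J$ to their values in $Z$.

Call a pair $\{i,j\}\subseteq J$ *isolated* if no restricted tree contains both a variable in $\{i,j\}$ and a variable in $J\setminus\{i,j\}$. Call an isolated pair *weak* if two of its four assignments give codewords at distance at most $\ell/2$. Let $T$ be the largest number of disjoint weak pairs. It depends only on $J$ and $Z_{J^c}$.

Disjoint isolated pairs form separate direct summands of the restricted code. On a weak summand, the optimal success probability is at most $1-\frac12P_{\lfloor\ell/2\rfloor}$. Therefore
$$\Pr(\text{success}\mid J,Z_{J^c})\le\exp\big(-\tfrac12TP_{\lfloor\ell/2\rfloor}\big). \tag{18}$$

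Now condition on $Z=z$, where $z$ is degenerate. For a tree node $v$, let $\mathrm{dis}(v)$ be the set of variables on which the path to $v$ disagrees with $z$. The node remains reachable after the restriction exactly when $\mathrm{dis}(v)\subseteq J$.

Let $w_i$ be the sum of $\delta^{|\mathrm{dis}(v)|}$ over all nodes $v$, in all trees, that query $i$ and have $\mathrm{dis}(v)\ne\emptyset$. At depth $t$, a tree has at most $\binom ta$ nodes with $|\mathrm{dis}(v)|=a$. Hence
$$\sum_iw_i\le nd\big((1+\delta)^d-1\big)\le2\ell^2\delta m.$$

Let $i,j$ be twins, and condition on $\{i,j\}\subseteq J$. A tree that violates isolation falls into one of two cases.

- *Its output lies in $N_i\cup N_j$.* A highest reachable node querying a variable of $J\setminus\{i,j\}$ then lies on the path of one of $z$, $z+e_i$, $z+e_j$, $z+e_i+e_j$. Over all outputs in $N_i\cup N_j$, these paths contain at most $16\ell d$ query nodes. So this case has probability at most $16\ell^2\delta$.
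- *Its output lies outside $N_i\cup N_j$.* A highest reachable node $v$ querying $i$ or $j$ then has $\mathrm{dis}(v)$ nonempty and disjoint from $\{i,j\}$. So this case has probability at most $w_i+w_j$.

An isolated twin pair is weak, because $|F(z+e_i)+F(z+e_j)|\le\ell/2$. Summing over at least $\eta m$ disjoint twin pairs gives
$$\mathbb E[T\mid Z=z]\ge\delta^2\big(\eta m(1-16\ell^2\delta)-2\ell^2\delta m\big)\ge\eta^5m/2.$$
Since $T\le m$, it follows that $\Pr(T\ge\eta^5m/4\mid Z=z)\ge\eta^5/4$.

Given $Z$, success is independent of $J$. Using (18), we obtain
$$\frac{\eta^5}4\Pr(\text{success},\,Z\text{ degenerate})\le\Pr\big(\text{success},\,T\ge\eta^5m/4\big)\le\exp\big(-\eta^5mP_{\lfloor\ell/2\rfloor}/8\big).$$
Since $\eta^5=B^{\ell/4}$, the estimates (7) show that the last expression is at most $e^{-m\bar P(\ell)}$ for large $\ell$. Together with (17), this proves the bound with prefactor $1+4\eta^{-5}$, which suffices. $\square$

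## 6. Proof of Theorem 3

Take $p=D$.

**Lower bound.** By (6), a code with distortion at most $D$ has $W(F)\ge2^{nr}$. In particular $R\ge r$.

For a linear code with at most $dn$ ones, Theorem 1 and the convexity and monotonicity of $\bar P$ give
$$R-r\ge\frac{\log e}n\sum_jP_{k_j}\ge R(\log e)\bar P(d/R)\ge r(\log e)\bar P(d/r).$$
For a $d$-query code with $R\le1$, Proposition 5 gives the same final bound multiplied by $1-e^{-cd}$. Codes with $R>1$ satisfy it trivially for large $d$.

**Upper bound.** For a small constant $c'>0$, set
$$R=r+(1+e^{-c'd})\,r(\log e)\bar P(d/r),\qquad\ell=d/R.$$
Let $L$ have mean $\ell$ and be supported on two consecutive odd integers. Then (4) holds with $K=2$. By (7) and the Lipschitz property of $\ln\bar P$,
$$R=r+O(e^{-cd}),\qquad\varepsilon_L=\big(1+O(e^{-cd})\big)(\log e)\bar P(d/r),$$
where $c$ does not depend on $c'$. So (5) holds when $c'$ is small enough and $d$ is large.

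Apply Theorem 2 with all check degrees equal to $d$. If necessary, change $o(n)$ generator degrees by one to make the socket counts agree. This yields linear codes with rate $R+o(1)$, distortion at most $D+o(1)$, and at most $d$ ones in each row. Appending $o(n)$ uncompressed source bits reduces the distortion to at most $D$ and changes the rate by $o(1)$. These codes belong to both classes, so $R_{\rm lin}(D,d)\le R$ and $R_{\rm loc}(D,d)\le R$. $\square$
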